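\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gint}[2]{G_{[#1,#2]}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\List}{\textnormal{\textsc{List}}}

\begin{document}

\title{A short proof of polynomial delay for maximal clique enumeration in link streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of listing the maximal cliques of a link stream. These are the groups of vertices which pairwise interact throughout a time interval, where neither the group nor the interval can grow. For a stream with $n$ vertices, $m$ links and $k$-degenerate instantaneous graphs, Manoussakis recently obtained delay $\poly(k)\log m$ after setup time $O(m\log m+mk^2\log^3n)$. That proof maintains acyclic orientations with a level data structure, records their history in persistent trees, and pays for rejected candidates through a charging map. We give a short proof which needs none of these three tools. At each end time we order, from scratch, only the vertices which occur in the output. A single marking rule discards both the non-maximal and the repeated candidates. The resulting online algorithm acquires a bounded delay when it is given a head start. The bounds also improve: the setup time is $O(m\log m+mk\log^2n)$ and the delay is $O(k^8)$. A delay depending on $k$ alone answers a question of Manoussakis. The same lemmas yield the algorithm parameterized by the maximum degree and the nearly tight bounds on the number of maximal cliques.
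\end{abstract}

\section{Introduction}

A link stream describes a network whose edges come and go. Each link joins two vertices during an interval of time, and the links present at a given moment form an instantaneous graph. A clique of the stream consists of a vertex set and an interval during which this set stays complete. Since the maximal cliques can be exponentially many, one would like to list them with a short wait between two outputs. Ideally, this wait should depend only on the sparsity of the instantaneous graphs, measured by their largest degree $\Delta$ or, better, by their largest degeneracy $k$.

\paragraph*{Maximal cliques in static graphs} Moon and Moser determined the largest number of maximal cliques of a graph \cite{MM65}, and Tsukiyama et al.\ listed them with polynomial delay \cite{TIAS77}. In a $k$-degenerate graph, every clique lies among the at most $k+1$ vertices formed by its first vertex and the later neighbors of that vertex. Eppstein et al.\ used this to obtain a nearly optimal worst-case running time \cite{ELS10}. Manoussakis made the approach output sensitive \cite{Man19}, by observing that a clique which is maximal only within such a small set is a suffix of a maximal clique found earlier.

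\paragraph*{Maximal cliques in link streams} The problem was introduced by Viard et al.\ \cite{VLM16,VML18}. The algorithms of Himmel et al.\ \cite{HMNS17}, Bentert et al.\ \cite{BHM19} and Baudin et al.\ \cite{BMT24} followed, with guarantees that allow exponential time per output. Polynomial delay was first achieved by Manoussakis \cite{Man26}, whose paper is our starting point and contains a detailed survey. Its main result, Theorem~8 there, is a delay $\poly(k)\log m$ after a setup which is almost linear in the number $m$ of links for fixed $k$. It also gives an online algorithm, an algorithm parameterized by $\Delta$, and nearly tight bounds on the number of maximal cliques. We know of no other proof of these results.

The proof in \cite{Man26} keeps, at all times, an order of the whole vertex set in which every vertex has $O(k)$ later neighbors. This is done with the level data structures of \cite{BHNT15,HNW20}. To pass from a total running time to a delay, the search trees built on this order are made persistent \cite{DSST89}. Finally, each candidate undergoes three tests, and the candidates are arranged so that each rejected one can be charged to a clique which is already output.

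\paragraph*{Related questions} Das et al.\ find the maximal cliques created by a new edge inside the common neighborhood of its endpoints \cite{DST19}, and we also search around edges. Orientations of small out-degree in dynamic graphs go back to Brodal and Fagerberg \cite{BF99}, and Dvo\v{r}\'ak and T\r{u}ma used them to count small subgraphs \cite{DT13}. Faster update times are now known \cite{HW26}, but the original rule suffices here. Smoothing the output of an algorithm with a queue is a standard technique, studied by Capelli and Strozecki \cite{CS}. The Cheater's Lemma of Carmeli and Kr\"oll \cite{CK19} uses it to move a few long delays into the setup phase.

\paragraph*{Our contributions} We reprove the main results of \cite{Man26}, with the bounds of Table~\ref{tab:bounds}. Three observations shorten the proof.

First, no order has to be maintained. At a time $e$, only the endpoints of the links ending at $e$ and their common neighbors matter. Each of these vertices occurs in a maximal clique ending at $e$, so the output pays for ordering them from scratch. The only dynamic task left is to find common neighbors. For this, an orientation with cycles is good enough, and such an orientation has an elementary analysis.

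Second, one test is enough. We mark each output together with its suffixes that have the same start time, and we output a candidate exactly when it is unmarked. Every candidate is then a suffix of something already output, which bounds the number of candidates directly.

Third, the delay comes for free. The online algorithm finds its $i$-th clique within $M+ip$ steps, where $M$ is the intended setup time and $p$ the intended delay. It is enough to let it run for $M$ steps before showing any output.

We keep several ideas of \cite{Man26}, and prove them again: the description of maximal cliques in Lemma~\ref{lem:basic}(a), the temporal form of the suffix argument of \cite{Man19}, the table of pairs of out-neighbors, and the extremal examples. The analysis of the orientation in Lemma~\ref{lem:neighbors} is that of \cite{BF99}, and we include it in full. The only results used without proof are three classical facts on static graphs, all of which \cite{Man26} also uses.

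\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Algorithm & Setup or additive term & Time per maximal clique\\
\midrule
\cite[Thm.~3]{Man26}, delay & $O(m\log m)$ & $O(\Delta^4(\Delta\log m+\Delta^2+\lambda(\Delta)))$\\
\cite[Thm.~7]{Man26}, online & $O(m\log m+mk\log^3n)$ & $O(k^5(k^2\log n+\lambda(k)))$\\
\cite[Thm.~8]{Man26}, delay & $O(m\log m+mk^2\log^3n)$ & $O(k^5(k^2\log m+\lambda(k)))$\\
\midrule
Theorem~\ref{thm:degree-enum}, delay or online & $O(m\log m)$ & $O(\Delta^4(\Delta^2+\lambda(\Delta)))$\\
Theorem~\ref{thm:main}, delay or online & $O(m\log m+mk\log^2n)$ & $O(k^5(k^2+\lambda(k)))$\\
\bottomrule
\end{tabular}
\caption{Bounds for a stream with $n$ vertices and $m$ links. Here $\lambda(h)=O(h^3)$ is the delay for a static graph on $h$ vertices. For online algorithms, the bounds are on the total time.}\label{tab:bounds}
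\end{table}

Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:basic} contains the lemmas shared by both algorithms. The maximum degree is treated in Section~\ref{sec:degree}. The degeneracy, and with it the main theorem, is treated in Section~\ref{sec:degeneracy}. Section~\ref{sec:delta} transfers the result to $\Delta$-cliques, and Section~\ref{sec:conclusion} concludes.

\section{Definitions}\label{sec:defs}

We write $[r]=\{1,\dots,r\}$, and $N[x]$ for the set made of a vertex $x$ and its neighbors. The degeneracy of a graph is the least $k$ for which the vertices can be ordered so that each has at most $k$ later neighbors. Such an order is a degeneracy ordering. In a graph of degeneracy at most $k$, any $r$ vertices span at most $kr$ edges. We use the following facts.
\begin{itemize}
\item A graph on $h$ vertices has at most $3^{h/3}$ maximal cliques \cite{MM65}.
\item A degeneracy ordering can be found in linear time \cite{MB83}.
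\item The maximal cliques of a graph on $h$ vertices can be listed without repetition with delay $O(h^3)$ \cite{TIAS77}.
\end{itemize}
As in \cite{Man26}, we let $\lambda(h)$ be an explicit delay bound for any algorithm solving the last problem from an adjacency matrix. We assume that $\lambda$ is non-decreasing and that $\lambda(O(h))=O(\lambda(h))$.

\begin{definition}
A link stream $\cL$ has a vertex set $V=[n]$ and $m\ge1$ links. A link $(b,e,u,v)$ joins two distinct vertices $u,v$ during the real interval $[b,e]$, where $b\le e$. The graph $G_I$ on $V$ has an edge $uv$ if some link of $uv$ contains the interval $I$, and $G_t=\Gint{t}{t}$ is the instantaneous graph at time $t$. A clique of $\cL$ is a pair $(C,I)$ in which $I$ is a closed interval and $C$ is a clique of $G_I$ with $|C|\ge2$. It is maximal if no other clique $(C',I')$ satisfies $C\subseteq C'$ and $I\subseteq I'$.
\end{definition}

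We make the same two assumptions as \cite{Man26}: the links of a pair are disjoint, and every vertex has a link, so that $n\le2m$. The number of maximal cliques is $\alpha$, and the set of end times of links is $\cT$. A pair is \emph{ending at $e$} if one of its links ends at $e$. The maxima over $t$ of the maximum degree, the degeneracy and the clique number of $G_t$ are $\Delta$, $k$ and $q$. Thus $q\le k+1\le\Delta+1$.

Both algorithms perform a \emph{sweep}. They sort the starts and ends of the links, and at each of these times $t$ they insert the links starting at $t$, process $t$ if $t\in\cT$, and delete the links ending at $t$. The current graph is always a subgraph of some $G_t$, and it equals $G_e$ while $e$ is processed. Its edges are stored, with their start times, in a balanced search tree, and the ending pairs are flagged. All this takes time $O(m\log m)$. An algorithm is \emph{online} if it outputs each maximal clique while processing its end time, using no information about later times.

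We work in the RAM model. Arrays indexed by $V$ are allocated once and cleaned after each use. For an enumeration algorithm, $T(i)$ denotes the number of steps from its very beginning to its $i$-th output, and $T(\alpha+1)$ its total number of steps. After a setup phase, an algorithm has \emph{delay} $p$ if it never works for more than $p$ steps without producing an output or stopping. It has \emph{amortized delay} $p$ if its $i$-th output comes within $ip$ steps and it stops within $(\alpha+1)p$ steps. The next lemma is a variant of the queue arguments of \cite{CK19,CS}.

\begin{lemma}\label{lem:headstart}
Suppose that an algorithm has outputs of size $O(p)$ and satisfies $T(i)\le M+ip$ for all $i\in[\alpha+1]$. If $M$ and $p$ are known, its outputs can be listed with setup time $O(M)$ and delay $O(p)$. If only $M$ is known, the same holds with amortized delay $O(p)$.
\end{lemma}

\begin{proof}
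Divert the outputs to a queue, and perform the first $M$ steps as the setup phase. Then proceed in rounds: perform $p$ more steps and print the head of the queue, or stop if the queue is empty. For $i\le\alpha$, the $i$-th output has been found by the end of round $i$, so the queue is first found empty in round $\alpha+1$. If $p$ is unknown, print the whole queue after the setup phase and let the algorithm resume.
\end{proof}

\section{Basic results}\label{sec:basic}

Fix a time $e$. For a clique $C$ of $G_e$ with $|C|\ge2$, consider the links which contain $e$ and join two vertices of $C$. The \emph{start} $s(C)$ is the latest start time of these links. It can only increase when $C$ grows, and $C$ is a clique of $\Gint{\tau}{e}$ exactly when $s(C)\le\tau\le e$.

\begin{definition}
An \emph{ending clique} is a clique of $G_e$ which contains an ending pair. An ending clique $C\subseteq W$ is \emph{saturated in $W$} if no larger clique $C'$ of $G_e$ with $C\subseteq C'\subseteq W$ has the same start. Equivalently, $C$ is a maximal clique of $\Gint{s(C)}{e}[W]$. A \emph{solution} is an ending clique saturated in $V$.
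\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The maximal cliques of $\cL$ whose interval ends at $e$ are the pairs $(C,[s(C),e])$ in which $C$ is a solution.
\item[(b)] Every ending clique is contained in a solution with the same start.
\item[(c)] A set of $h$ vertices contains at most $\binom h2 3^{h/3}$ solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(C,[\tau,e])$ be a clique of $\cL$. The links of a pair are disjoint, so the largest interval around $e$ on which $C$ is a clique is the intersection of the links considered above. Hence $[\tau,e]$ cannot be enlarged if and only if $\tau=s(C)$ and $C$ is ending. In that case any clique of $\cL$ containing $(C,[\tau,e])$ has the same interval, so maximality means that $C$ is a maximal clique of $\Gint{\tau}{e}$.

(b) Extend the ending clique $C$ to a maximal clique of $\Gint{s(C)}{e}$.

(c) A solution $C\subseteq W$ is a maximal clique of $\Gint{s(C)}{e}[W]$. There are at most $\binom h2$ possible values of $s(C)$, and each gives at most $3^{h/3}$ maximal cliques.
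\end{proof}

It is therefore enough to list the solutions at each $e\in\cT$. The \emph{table} of a set $W$ is the matrix which tells, for each pair of $W$, whether it is an edge of $G_e$, when its link starts, and whether it is ending.

\begin{lemma}\label{lem:local}
Let $B\subseteq W$ be an ending clique with $|B|\le3$, and let $|W|\le h$. Given the table of $W$, there is a procedure $\List(B,W)$ which produces exactly the cliques that contain $B$ and are saturated in $W$, each at most $\binom q2$ times. It produces at least one clique and has delay $O(h^2+\lambda(h))$.
\end{lemma}

\begin{proof}
For every pair $f\subseteq W$ such that $Z=B\cup f$ is a clique of $G_e$, list the maximal cliques $C$ of $\Gint{s(Z)}{e}[W]$ which contain $Z$. They are obtained by adding to $Z$ a maximal clique of its common neighborhood in this graph, or nothing if that neighborhood is empty. Each such $C$ has $s(C)=s(Z)$, so it is saturated in $W$. Conversely, a saturated $C\supseteq B$ is produced when $f$ is a pair of $C$ whose link starts at $s(C)$. It is produced at most once for each pair $f\subseteq C$.

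Each pair $f$ is tested in constant time. A successful pair requires $O(h^2)$ steps to build its graph, and then yields at least one clique. The pairs $f\subseteq B$ are successful.
\end{proof}

We will \emph{mark} some cliques while $e$ is processed. Each clique $C$ will have a first vertex $v$, and will be contained in a fixed list $W_v$ of at most $h$ vertices. We store the characteristic vector of $C$ on $W_v$ in a binary trie attached to $v$. Marking $C$, or testing whether it is marked, then takes time $O(h)$. The tries are discarded when $e$ is finished, which costs no more than building them.

The lower bounds of \cite{Man26} can all be read from one family of streams.

\begin{example}\label{ex:lower}
Let $p\ge0$ and $h,R\ge1$. Take the complete multipartite graph with $p$ parts of size $3$, one part of size $h$, and two parts $\{x\}$ and $\{y\}$. Give $xy$ the links $(j,j,x,y)$ for $j\in[R]$, and give every other edge one link with interval $[0,R+1]$. If $C$ has one vertex in each part, then $(C,[j,j])$ is a maximal clique for every $j\in[R]$. Hence $\alpha\ge Rh3^p$, while $n=3p+h+2$ and $|\cT|=R+1$.
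\end{example}

\section{Algorithms parameterized by the maximum degree}\label{sec:degree}

For this parameter, it suffices to search the neighborhood of one endpoint of each ending pair.

\begin{theorem}\label{thm:degree-count}
Every link stream satisfies $\alpha=O(m\Delta^23^{\Delta/3})$. For every $\Delta\equiv2\pmod3$, there are arbitrarily large streams with $\alpha\ge\frac m2\,3^{(\Delta-2)/3}$.
\end{theorem}

\begin{proof}
For each link $(b,e,x,y)$, the solutions at $e$ which contain $x$ and $y$ lie in the set $N[x]$ of $G_e$, of size at most $\Delta+1$. Summing Lemma~\ref{lem:basic}(c) over the links gives the upper bound. In Example~\ref{ex:lower}, take $h=1$ and $R\ge\binom{3p+3}2$. Then $\Delta=3p+2$ and $m\le2R$.
\end{proof}

\begin{theorem}\label{thm:degree-enum}
The maximal cliques of a link stream can be listed online with $T(i)=O(m\log m+iq^4(\Delta^2+\lambda(\Delta)))$. After setup time $O(m\log m)$, they can be listed with amortized delay $O(q^4(\Delta^2+\lambda(\Delta)))$, or with delay $O(\Delta^4(\Delta^2+\lambda(\Delta)))$.
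\end{theorem}

\begin{proof}
Maintain adjacency lists during the sweep. For each ending pair $xy$ at $e$, build the table of $N[x]$ in time $O(\Delta^2)$ and call $\List(\{x,y\},N[x])$. Every clique containing $x$ lies in $N[x]$, so this produces exactly the solutions containing $xy$. Output and mark those which are unmarked. Here the first vertex of a clique is the one of least index, and $W_v=N[v]$.

Each solution is produced at most $\binom q2^2$ times, at cost $O(\Delta^2+\lambda(\Delta))$ each time, and it is output the first time. This gives the bound on $T(i)$. A preliminary sweep computes $\Delta$, and Lemma~\ref{lem:headstart} gives the other claims since $q\le\Delta+1$.
\end{proof}

\section{Algorithms parameterized by the degeneracy}\label{sec:degeneracy}

Neighborhoods may now be large, so we replace them by sets of later neighbors.

\subsection{Windows and suffixes}

Fix $e\in\cT$. Let $U_e$ consist of the endpoints of the ending pairs and of the common neighbors of each ending pair in $G_e$. In other words, $U_e$ is the union of the ending cliques. Let $H_e=G_e[U_e]$, let $m_e$ be its number of edges, and let $\alpha_e$ be the number of solutions at $e$. By Lemma~\ref{lem:basic}(b), every vertex of $U_e$ lies in a solution. Therefore
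\begin{equation}\label{eq:size}
m_e\le k|U_e|\le kq\,\alpha_e,\qquad\text{and also}\qquad |U_e|\le 2m_e\le 2m.
\end{equation}

Take a degeneracy ordering of $H_e$. The \emph{window} $W_w$ of $w\in U_e$ consists of $w$ and its later neighbors in $H_e$, and has at most $k+1$ vertices. If $C$ is a clique of $H_e$ and $w\in C$, then $C\cap W_w$ is the \emph{suffix} of $C$ beginning at $w$. We count $C$ among its own suffixes. Algorithm~\ref{alg:main} processes the time $e$, and we call \emph{candidates} the cliques produced by its calls to $\List$.

\begin{algorithm}[ht]
\caption{Processing an end time $e$}\label{alg:main}
Compute $H_e$, a degeneracy ordering of $H_e$, and the windows\;
\For{every $w\in U_e$ in this order}{
  \For{every ending pair $xy\subseteq W_w$}{
    \For{every $C$ produced by $\List(\{w,x,y\},W_w)$}{
      \If{$C$ is not marked}{
        Output $(C,[s(C),e])$\;
        Mark every suffix $C'$ of $C$ with $|C'|\ge2$ and $s(C')=s(C)$\;
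      }
    }
  }
}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} outputs every maximal clique ending at $e$ exactly once, and nothing else. As long as it has made at most $i$ outputs, it has examined at most $q^5i$ candidates, counted with repetitions.
\end{lemma}

\begin{proof}
A solution lies in the window of its first vertex $w$ and is saturated there, so it is a candidate at $w$. A proper subset of a clique with the same start is never a solution. Hence a solution can be marked only by its own output, and it is output exactly once.

Now let $C$ be a candidate at $w$ which is not a solution. By Lemma~\ref{lem:basic}(b), there is a solution $C^*\supsetneq C$ with the same start. The suffix $C^*\cap W_w$ lies between $C$ and $C^*$, so it has this start too. Since $C$ is saturated in $W_w$, we get $C^*\cap W_w=C$. Thus $C$ is a proper suffix of $C^*$, and the first vertex of $C^*$ precedes $w$. So $C^*$ has already been output, and $C$ was marked at that moment. With Lemma~\ref{lem:basic}(a), this proves the first claim.

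Once examined, every candidate is marked, and is thus one of the at most $q$ suffixes of some output. A given set is a candidate only at its first vertex, for at most $\binom q2$ ending pairs, and at most $\binom q2$ times for each of them. The second claim follows from $q\binom q2^2\le q^5$.
\end{proof}

\subsection{The number of maximal cliques}

\begin{theorem}\label{thm:degeneracy-count}
Every link stream satisfies $\alpha=O(k^23^{k/3}\sum_{e\in\cT}|U_e|)=O(n|\cT|k^23^{k/3})$. For every $k\equiv2\pmod3$, there are streams with $n$ and $|\cT|$ arbitrarily large and $\alpha\ge\frac14n|\cT|3^{(k-2)/3}$. There are also arbitrarily large streams with $k=2$ and $\alpha\ge m^2/9$.
\end{theorem}

\begin{proof}
Each solution at $e$ lies in one of the $|U_e|$ windows, so Lemma~\ref{lem:basic}(c) gives the upper bound. In Example~\ref{ex:lower} with $h\ge3$, the multipartite graph has minimum degree $3p+2$. Placing the part of size $h$ first leaves at most $3p+2$ later neighbors to each vertex, so $k=3p+2$. If $h>3p+2$, then $n\le2h$ and $|\cT|\le2R$, which gives the first lower bound. If $p=0$ and $h=R\ge3$, then $m=3R$, which gives the second.
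\end{proof}

\subsection{Common neighbors over time}

To compute $H_e$ quickly we use an orientation of the current graph. It may contain cycles, and it is unrelated to the orderings above.

\begin{lemma}\label{lem:neighbors}
During the sweep, one can maintain online, without knowing $k$, a non-decreasing integer $d<12k$ and an orientation of the current graph with out-degrees at most $d$. The common neighbors of two vertices can be listed in time $O(k\log n)$ plus $O(1)$ per common neighbor. The maintenance takes total time $O(mk\log^2n)$ and space $O(mk)$.
\end{lemma}

\begin{proof}
\emph{The orientation.} For a fixed $d$, we use the rule of \cite{BF99}. Orient each new edge arbitrarily. Then, while some vertex has more than $d$ outgoing arcs, reverse all of them. We claim that if $d\ge6k$, the first $j$ insertions cause at most $3j\log_2n$ reversals of arcs.

For the analysis only, keep a reference orientation with out-degrees at most $2k$. A new edge gets the same direction in both orientations, say out of $u$. Suppose that $u$ now has out-degree $2k+1$ in the reference, and let $B_r$ be the set of vertices at directed distance at most $r$ from $u$ in it. If all vertices of $B_r$ have out-degree at least $2k$, then $B_{r+1}$ spans at least $2k|B_r|$ edges, so $|B_{r+1}|\ge2|B_r|$. Hence some vertex of out-degree less than $2k$ is within distance $\log_2n$ of $u$. Reversing a shortest path to it repairs the reference.

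Let $\Phi$ be the number of edges on which the two orientations disagree. It starts at $0$, each repair raises it by at most $\log_2n$, and deletions do not raise it. When the rule reverses the $r>6k$ arcs leaving a vertex, at most $2k$ of them agreed with the reference. So $\Phi$ drops by at least $r-4k\ge r/3$, and the claim follows.

As $k$ is unknown, start with $d=1$. As soon as the first $j$ insertions have caused more than $3j\lceil\log_2n\rceil$ reversals, for some $j$, double $d$ and redo all the updates from the beginning. By the claim, $d$ stays below $12k$. Each value of $d$ accounts for $O(m\log n)$ reversals.

\emph{The queries.} Keep in a balanced search tree, in lexicographic order, the triples $(x,y,w)$ such that $x<y$ and both $w\to x$ and $w\to y$ are arcs. There are at most $md$ of them. The common neighbors of $x$ and $y$ which point to both form a range of this tree. Any other common neighbor is among the at most $2d$ out-neighbors of $x$ and $y$, and each of these is tested in time $O(\log n)$.

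The tree is modified only after an update and all its reversals are complete. Working on a copy of the old orientation, we first remove the arcs which have disappeared and then add those which have appeared. The out-degrees of the copy never exceed $d$, so each arc affects at most $d$ triples. A value of $d$ thus costs $O(m\log n\cdot d\log n)$ in all, and summing over the powers of two below $12k$ gives the bound.
\end{proof}

\subsection{The running time}

\begin{theorem}\label{thm:main}
The maximal cliques of a link stream can be listed online with
\[
T(i)=O(m\log m+mk\log^2n)+i\cdot O\bigl(q^5(k^2+\lambda(k))\bigr)\qquad\text{for all } i\in[\alpha+1].
\]
They can also be listed with setup time $O(m\log m+mk\log^2n)$ and delay $O(k^5(k^2+\lambda(k)))$, which is $O(k^8)$ for $\lambda(h)=O(h^3)$. Both algorithms use space $O(mk)$, apart from the marks, the queue of Lemma~\ref{lem:headstart} and the static subroutine.
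\end{theorem}

\begin{proof}
Run the sweep with Lemma~\ref{lem:neighbors}, and run Algorithm~\ref{alg:main} at each end time. The output is correct by Lemma~\ref{lem:correct}. We divide the work done up to the $i$-th output, or up to the end if $i=\alpha+1$, into three parts.

\emph{The sweep.} We make one common neighbor query per link, at its end time. The maintenance and the terms $O(k\log n)$ of these queries cost $O(m\log m+mk\log^2n)$ in total.

\emph{The preparation of an end time $e$.} Each vertex returned by a query forms a triangle of $H_e$ with the queried pair. A triangle arises at most three times, and $H_e$ has at most $km_e$ triangles since each lies in the window of its first vertex. So $U_e$ is found in time $O(km_e)$. Flagging the vertices of $U_e$ and scanning their outgoing arcs gives $H_e$ in time $O(k|U_e|)$. The ordering and the windows take linear time. When $w$ is reached, we fill the table of $W_w$ by scanning the windows of its vertices, and read its ending pairs, in time $O(k|W_w|)$. Since $\sum_w|W_w|=|U_e|+m_e$, all this costs $O(km_e)$. By \eqref{eq:size}, this is $O(k^2q\alpha_e)$ for each finished end time, and $O(km)$ for the current one. The total is $O(ik^2q+km)$.

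\emph{The candidates.} There are at most $q^5i$ of them by Lemma~\ref{lem:correct}. Each is produced in time $O(k^2+\lambda(k))$ by Lemma~\ref{lem:local}, and is tested in time $O(k)$. For an output, finding the starts of its suffixes from the table and marking them takes time $O(k^2)$.

Adding the three parts gives the bound on $T(i)$. The space bound holds because only one graph $H_e$ and one table are kept at a time.

To apply Lemma~\ref{lem:headstart}, we need to know $k$ up to a constant factor. For this, first run the sweep with Lemma~\ref{lem:neighbors} alone, and let $d$ be the final value. Every subgraph of every $G_t$ has an orientation with out-degrees at most $d$, and hence a vertex of degree at most $2d$. So $k\le2d<24k$. Substituting $2d$ for $k$ and $2d+1$ for $q$ in the bound on $T(i)$ gives explicit values $M=O(m\log m+mk\log^2n)$ and $p=O(k^5(k^2+\lambda(k)))$, and Lemma~\ref{lem:headstart} completes the proof.
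\end{proof}

\section{Application to \texorpdfstring{$\Delta$}{Delta}-cliques}\label{sec:delta}

We recall the reduction of \cite[Section~6]{Man26}, which does not depend on the algorithm. A temporal graph has $N$ time-edges $(uv,t)$, with integer times in $[t_{\min},t_{\max}]$. Fix an integer $0\le\theta\le t_{\max}-t_{\min}$. The slice at an integer $\tau\in[t_{\min},t_{\max}-\theta]$ is the graph of the pairs having a time-edge in $[\tau,\tau+\theta]$. A $\Delta$-clique is a pair $(X,[a,b])$, with $|X|\ge2$ and integers $t_{\min}\le a\le b-\theta\le t_{\max}-\theta$, such that $X$ is a clique of each of the slices at $a,\dots,b-\theta$. The $\Delta$-slice degeneracy is the largest degeneracy of a slice \cite{HMNS17}.

\begin{corollary}
The maximal $\Delta$-cliques of a temporal graph with $n$ vertices, $N$ time-edges and $\Delta$-slice degeneracy $k$ can be listed with setup time $O(N\log N+Nk\log^2n)$ and delay $O(k^5(k^2+\lambda(k)))$.
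\end{corollary}

\begin{proof}
For each pair, turn every maximal run of consecutive slices containing it into a link. This gives at most $N$ links, which are found by sorting the time-edges. Each instantaneous graph is a subgraph of a slice. Moreover, $(X,[a,b])$ is a $\Delta$-clique exactly when $(X,[a,b-\theta])$ is a clique of the stream with integer endpoints. Every clique of the stream is contained in a maximal one, whose endpoints are integers by Lemma~\ref{lem:basic}(a). So the maximal objects correspond, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Manoussakis asks in \cite[Section~7]{Man26} for a delay depending only on $k$ after a polynomial setup phase. Theorem~\ref{thm:main} provides one, with a setup phase which is almost linear for fixed $k$. The logarithmic factor disappears because search trees are used only by the sweep, whose whole cost is covered by the head start.

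The other questions of that paper are not settled here. In particular, the marks and the queue may occupy exponential space, and a factor $k^2$ still separates the two bounds of Theorem~\ref{thm:degeneracy-count}. In our proof, this factor comes only from the number of possible starts in Lemma~\ref{lem:basic}(c).

\end{document}
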